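\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\newcommand{\CO}{\mathcal C\Omega}
\newcommand{\Ns}{\mathcal N_s}

\begin{document}

\title[The nonlocal Neumann problem by projection]{The nonlocal Neumann problem\\ by orthogonal projection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the existence and uniqueness theorem of Dipierro, Ros-Oton and Valdinoci for the fractional Laplacian with nonlocal Neumann conditions. We write down an explicit flux that carries the data, and we project it onto the differences $u(x)-u(y)$. The proof uses only basic integration theory and the projection theorem in $L^2$. It requires no compactness, no density theorem, and no Poincar\'e, Hardy or trace inequality.

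We also find the exact growth condition on the data under which the theorem holds, and we recover the spectral theorem for this problem.
\end{abstract}

\maketitle

\section{Introduction and results}

This note is concerned with the solvability of the Neumann problem
\begin{equation}\label{pb}
\left\{\begin{array}{rcll}
(-\Delta)^su&=&f&\textrm{in }\Omega\\
\Ns u&=&g&\textrm{in }\R^n\setminus\overline\Omega,
\end{array}\right.
\end{equation}
introduced by Dipierro, Ros-Oton and Valdinoci in \cite{DRV}. Throughout, $s\in(0,1)$, $\Omega\subset\R^n$ is a bounded Lipschitz domain, not necessarily connected, and
\[
(-\Delta)^su(x)=c_{n,s}\,\mathrm{PV}\!\int_{\R^n}\frac{u(x)-u(y)}{|x-y|^{n+2s}}\,dy,
\qquad
\Ns u(x)=c_{n,s}\int_\Omega\frac{u(x)-u(y)}{|x-y|^{n+2s}}\,dy.
\]
The constant $c_{n,s}>0$ is chosen so that $(-\Delta)^s$ has symbol $|\xi|^{2s}$.

The basic result on \eqref{pb} is \cite[Theorem 3.9]{DRV}. Its original proof goes through the Fredholm alternative. Later treatments use the Lax--Milgram lemma, after proving a Poincar\'e inequality and a trace inequality. Here these estimates are replaced by a formula: since any two points of $\Omega$ interact, a flux with prescribed sources can simply be written down.

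We describe this idea in Section~\ref{S2}. In Section~\ref{S3} we use it to prove the theorem of \cite{DRV} from the definitions (see Theorem~\ref{EX}):

\medskip
\noindent{\it Let $f\in L^2(\Omega)$ and $g\in L^1(\R^n\setminus\Omega)$, with $g=\Ns\psi$ for some bounded $\psi\in C^2(\R^n)$. A weak solution of \eqref{pb} exists exactly when
\begin{equation}\label{comp}
\int_\Omega f+\int_{\R^n\setminus\Omega}g=0,
\end{equation}
and any two weak solutions differ by a constant.}
\medskip

Section~\ref{S4} contains two complements, which are not needed for this proof. The first concerns the word ``bounded''. The statement in \cite{DRV} only calls $\psi$ a $C^2$ function, while the proof applies to it \cite[Lemma 3.2]{DRV}, which assumes boundedness. Some restriction at infinity is in fact necessary. To cover every reading of the hypothesis, we find the optimal one (see Theorem~\ref{GR} and Remark~\ref{counter}):

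\medskip
\noindent{\it If $\psi\in C^2(\R^n)$ is allowed to be unbounded, a weak solution exists exactly when \eqref{comp} holds and}
\begin{equation}\label{growth}
\int_{\R^n}\frac{\psi^2(x)}{1+|x|^{n+2s}}\,dx<+\infty.
\end{equation}

The second complement is the spectral result \cite[Theorem 3.11]{DRV}, which we recover in Theorem~\ref{EVAL}. The discussion of earlier proofs, and of the ideas borrowed from them, is in Section~\ref{S5}.

\section{Heuristic interpretation in terms of fluxes}\label{S2}

Think of $f$ and $g$ as rates at which mass is produced, and suppose that mass may travel directly between any two points, provided one of them lies in $\Omega$. Problem \eqref{pb} asks for a flux with two properties: it carries away what is produced at each point, and it is driven by the differences $u(x)-u(y)$ of a potential.

The first property alone is easy to obtain. The flux driven by $\psi$ takes care of the exterior sources. By \eqref{comp}, it leaves in $\Omega$ a source $h$ of total mass zero. Now let each $x\in\Omega$ spread the amount $h(x)$ uniformly over $\Omega$. Then $x$ sends out $h(x)$ and receives the average of $h$, which is zero.

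To obtain the second property, we project this flux orthogonally onto those driven by a potential. The discarded part has no sources, so the first property survives.

\section{The elliptic problem}\label{S3}

We write $\CO:=\R^n\setminus\Omega$ and
\[
Q:=\R^{2n}\setminus(\CO)^2,\qquad
K(z):=\frac{c_{n,s}}{2\,|z|^{n+2s}},\qquad
Du(x,y):=u(x)-u(y).
\]
Let $\mu$ be the measure $K(x-y)\,dx\,dy$ on $Q$, and let $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ be the scalar product and the norm of $L^2(\mu)$. Since $\Omega$ is bounded,
\begin{equation}\label{low}
\inf_{x,y\in\Omega}K(x-y)>0.
\end{equation}
The regularity of $\partial\Omega$ enters only through the bound
\begin{equation}\label{tube}
\big|\{x\in\R^n:\ \mathrm{dist}(x,\partial\Omega)\le r\}\big|\le Cr\qquad\text{for }0<r\le1,
\end{equation}
which holds because a compact Lipschitz boundary is covered by $O(r^{1-n})$ balls of radius $r$. In particular, $|\partial\Omega|=0$.

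In this notation, the spaces and the weak solutions of \cite[Section 3]{DRV} are as follows.

\begin{defi}
Let $f\in L^2(\Omega)$ and $g\in L^1(\CO)$. The space $H^s_{\Omega,0}$ consists of the measurable $u:\R^n\to\R$ with $u|_\Omega\in L^2(\Omega)$ and $Du\in L^2(\mu)$. Its subspace $H^s_{\Omega,g}$ is defined by the condition $\int_{\CO}|g|\,u^2<+\infty$. A \emph{weak solution} of \eqref{pb} is a function $u\in H^s_{\Omega,0}$ such that
\begin{equation}\label{weak}
\langle Du,Dv\rangle=\int_\Omega fv+\int_{\CO}gv
\end{equation}
for every $v\in H^s_{\Omega,g}$.
\end{defi}

Notice that every bounded function in $H^s_{\Omega,0}$ is an admissible test function.

\subsection{An integration by parts formula}

We sum by parts for one increment $z$ at a time, so that no singular integral appears.

\begin{lem}\label{parts}
Let $\psi\in C^2(\R^n)$ be bounded. Then $D\psi\in L^2(\mu)$, and there is $p\in L^\infty(\Omega)$ such that
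\begin{equation}\label{green}
\langle D\psi,Dv\rangle=\int_\Omega pv+\int_{\CO}v\,\Ns\psi
\qquad\text{for every bounded }v\in H^s_{\Omega,0}.
\end{equation}
\end{lem}

\begin{proof}
Let $m(z):=\min\{1,|z|\}$, so that $m^2K\in L^1(\R^n)$, and set
\[
a(x,z):=\chi_Q(x,x+z)\big(\psi(x)-\psi(x+z)\big),\qquad b(x,z):=a(x,z)+a(x,-z).
\]
We have $|a|\le Cm(z)$, and $a(\cdot,z)$ vanishes outside $\Omega\cup(\Omega-z)$. Hence $\|D\psi\|^2=\iint a^2K\,dx\,dz$ is finite.

For $x\in\Omega$ we have $b=2\psi(x)-\psi(x+z)-\psi(x-z)$, so $|b|\le Cm(z)^2$. For $x\notin\Omega$ we have $|b|\le Cm(z)$, and $b=0$ unless $x+z$ or $x-z$ lies in $\Omega$. These exterior points $x$ form a set of measure at most $Cm(z)$, by \eqref{tube} if $|z|\le1$ and because $|\Omega|<+\infty$ otherwise. Thus
\begin{equation}\label{b}
\int_{\R^n}|b(x,z)|\,dx\le Cm(z)^2.
\end{equation}

Since $a(x-z,z)=-a(x,-z)$, a translation in $x$ gives
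\[
\int_{\R^n}a(x,z)\big(v(x)-v(x+z)\big)\,dx=\int_{\R^n}b(x,z)\,v(x)\,dx.
\]
We multiply by $K(z)$ and integrate in $z$. By \eqref{b} and Fubini's theorem,
\[
\langle D\psi,Dv\rangle=\int_{\R^n}pv,\qquad\text{where }\ p(x):=\int_{\R^n}b(x,z)K(z)\,dz.
\]
In $\Omega$ we have $|p|\le C\int m^2K$. For $x\notin\overline\Omega$, since $K$ is even,
\[
p(x)=2\int_\Omega\big(\psi(x)-\psi(y)\big)K(x-y)\,dy=\Ns\psi(x).\qedhere
\]
\end{proof}

\subsection{Existence and uniqueness of weak solutions}

The next lemma provides the subspace onto which we project.

\begin{lem}\label{closed}
The subspace $\mathcal G:=\{Du:\ u\in H^s_{\Omega,0}\}$ is closed in $L^2(\mu)$.
\end{lem}

\begin{proof}
Let $Du_j\to G$ in $L^2(\mu)$ and, after passing to a subsequence, a.e.\ in $Q\supset\R^n\times\Omega$. By Fubini's theorem, there is $y_0\in\Omega$ such that $u:=G(\cdot,y_0)$ satisfies
\[
u_j-u_j(y_0)\to u\ \text{ a.e.\ in }\R^n\qquad\text{and}\qquad\int_{\R^n}u^2(x)K(x-y_0)\,dx<+\infty.
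\]
The first property gives $G=Du$. The second and \eqref{low} give $u|_\Omega\in L^2(\Omega)$.
\end{proof}

\begin{thm}\label{EX}
Let $f\in L^2(\Omega)$ and $g\in L^1(\CO)$. Assume that $g=\Ns\psi$ in $\R^n\setminus\overline\Omega$ for some bounded $\psi\in C^2(\R^n)$.

Then \eqref{pb} has a weak solution in $H^s_{\Omega,0}$ if and only if \eqref{comp} holds. Any two weak solutions differ by a constant.
\end{thm}

\begin{proof}
\emph{Necessity.} Take $v\equiv1$ in \eqref{weak}.

\smallskip
\emph{Existence.} Let $h:=f-p\in L^2(\Omega)$, with $p$ from Lemma~\ref{parts}. By \eqref{green} with $v\equiv1$ and \eqref{comp}, we have $\int_\Omega h=0$. Define
\begin{equation}\label{flux}
F_h(x,y):=\frac{h(x)}{|\Omega|\,K(x-y)}\quad\text{in }\Omega\times\Omega,\qquad F_h:=0\quad\text{elsewhere}.
\end{equation}
Then $F_h\in L^2(\mu)$ by \eqref{low}, and for every $v\in H^s_{\Omega,0}$
\begin{equation}\label{div}
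\langle F_h,Dv\rangle=\frac1{|\Omega|}\int_\Omega\int_\Omega h(x)\big(v(x)-v(y)\big)\,dx\,dy=\int_\Omega hv.
\end{equation}
By Lemma~\ref{closed}, we can take the orthogonal projection $Du$ of $D\psi+F_h$ onto $\mathcal G$. For bounded $v\in H^s_{\Omega,0}$, formulas \eqref{green} and \eqref{div} give
\[
\langle Du,Dv\rangle=\langle D\psi+F_h,Dv\rangle=\int_\Omega fv+\int_{\CO}gv.
\]
For general $v\in H^s_{\Omega,g}$, apply this to $v_M:=\max\{-M,\min\{v,M\}\}$ and let $M\to+\infty$. Dominated convergence applies, since $|Dv_M|\le|Dv|$, $|v_M|\le|v|$ and $|gv|\le|g|(1+v^2)$. Hence $u$ is a weak solution.

\smallskip
\emph{Uniqueness.} Let $w$ be the difference of two weak solutions. The function $v:=\arctan w$ is bounded and $|Dv|\le|Dw|$, so it is admissible and $\langle Dw,Dv\rangle=0$. The product $Dw\,Dv$ is positive wherever $Dw\ne0$. Thus $w(x)=w(y)$ for a.e.\ $(x,y)\in\R^n\times\Omega$, and $w$ is a.e.\ constant.
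\end{proof}

\section{Further results}\label{S4}

Both results of this section use the following observation.

\begin{lem}\label{ext}
Every weak solution $u$ of \eqref{pb} satisfies \eqref{growth} with $u$ in place of $\psi$, and $\Ns u=g$ a.e.\ in $\R^n\setminus\overline\Omega$.
\end{lem}

\begin{proof}
By Fubini's theorem, $\int_{\R^n}|u(x)-u(y_0)|^2K(x-y_0)\,dx$ is finite for some $y_0\in\Omega$. This gives the first claim, because $(1+|x|^{n+2s})^{-1}$ is integrable and at most $CK(x-y_0)$. In particular, $\Ns u$ is locally integrable in $\R^n\setminus\overline\Omega$. For $v\in C^\infty_c(\R^n\setminus\overline\Omega)$, identity \eqref{weak} reads $\int v\,\Ns u=\int gv$, which gives the second claim.
\end{proof}

\subsection{Data that grow at infinity}

Fix $R>0$ such that $\overline\Omega\subset B_R$. Then
\begin{equation}\label{far}
C^{-1}|x|^{-n-2s}\le K(x-y)\le C|x|^{-n-2s}\qquad\text{for }|x|\ge2R,\ y\in\Omega.
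\end{equation}

\begin{thm}\label{GR}
Let $f\in L^2(\Omega)$ and $g\in L^1(\CO)$. Assume that $g=\Ns\psi$ in $\R^n\setminus\overline\Omega$ for some $\psi\in C^2(\R^n)$.

Then \eqref{pb} has a weak solution if and only if \eqref{comp} and \eqref{growth} hold. Any two weak solutions differ by a constant.
\end{thm}

\begin{proof}
The proofs of uniqueness and of the necessity of \eqref{comp} did not involve $\psi$. The proof of existence used only the conclusion of Lemma~\ref{parts}, which we now check under \eqref{growth}.

Write $\psi=\psi_0+\psi_1$, where $\psi_0\in C^2_c(\R^n)$ and $\psi_1=0$ in $B_{2R}$. Lemma~\ref{parts} applies to $\psi_0$. By \eqref{growth}, \eqref{far} and the Cauchy--Schwarz inequality, $D\psi_1\in L^2(\mu)\cap L^1(\mu)$, and the function
\[
p_1(y):=-2\int_{\R^n}\psi_1(x)K(x-y)\,dx
\]
is bounded in $\Omega$. For bounded $v\in H^s_{\Omega,0}$, Fubini's theorem then gives
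\begin{align*}
\langle D\psi_1,Dv\rangle&=2\int_{\CO}\int_\Omega\psi_1(x)\big(v(x)-v(y)\big)K(x-y)\,dy\,dx\\
&=\int_\Omega p_1v+\int_{\CO}v\,\Ns\psi_1.
\end{align*}
Adding the formulas for $\psi_0$ and $\psi_1$, we obtain \eqref{green} for $\psi$.

Conversely, let $u$ be a weak solution and $w:=u-\psi$. By Lemma~\ref{ext}, for a.e.\ $x\notin\overline\Omega$ we have $\Ns w(x)=0$, that is,
\begin{equation}\label{mean}
w(x)=\frac{\int_\Omega w(y)K(x-y)\,dy}{\int_\Omega K(x-y)\,dy}.
\end{equation}
By \eqref{far}, $w$ is essentially bounded outside $B_{2R}$. Since $u$ satisfies \eqref{growth} and $\psi$ is continuous, $\psi$ satisfies \eqref{growth} too.
\end{proof}

\begin{rem}\label{counter}
Condition \eqref{growth} does not follow from the other assumptions. Let $\psi$ be smooth, equal to $0$ in $B_{2R}$ and to $|x|^s$ outside $B_{3R}$. By \eqref{far}, $g:=\Ns\psi$ satisfies $|g|\le C(1+|x|)^{-n-s}$. So $g$ is integrable, and \eqref{comp} holds for a suitable constant $f$. However, \eqref{growth} fails, and there is no weak solution.
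\end{rem}

\subsection{Eigenvalues and eigenfunctions}

To pass from weak to pointwise eigenfunctions, we quote classical elliptic regularity \cite[Section 18.1]{H}: if $A$ is a pseudodifferential operator on $\R^n$ with an elliptic symbol in $S^{2s}_{1,0}$, then a compactly supported distribution $w$ is smooth on every open set where $Aw$ is smooth.

\begin{thm}\label{EVAL}
There are numbers $0=\lambda_1<\lambda_2\le\lambda_3\le\cdots$ and functions $u_i:\R^n\to\R$ such that $(-\Delta)^su_i=\lambda_iu_i$ at every point of $\Omega$, and $\Ns u_i=0$ at every point of $\R^n\setminus\overline\Omega$. The restrictions $u_i|_\Omega$ form an orthogonal basis of $L^2(\Omega)$.
\end{thm}

\begin{proof}
\emph{Step 1: weak eigenfunctions.} Let $L^2_0$ be the space of functions in $L^2(\Omega)$ with zero mean. For $h\in L^2_0$, let $Sh$ be the weak solution with data $(h,0)$ and zero mean in $\Omega$, and let $Th:=(Sh)|_\Omega$. Since $DSh$ is the projection of $F_h$, we have
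\[
\|DSh\|\le\|F_h\|\le C\|h\|_{L^2(\Omega)}\qquad\text{and}\qquad\int_\Omega h_1\,Th_2=\langle DSh_1,DSh_2\rangle.
\]
So $T$ is bounded, symmetric and nonnegative on $L^2_0$. It is injective: $Th=0$ implies $DSh=0$, and hence $\int_\Omega hv=0$ for all $v\in C^\infty_c(\Omega)$.

Cover $\Omega$ by finitely many disjoint half-open cubes $J$ of side $\delta$. Let $P_\delta$ be the orthogonal projection of $L^2(\Omega)$ onto the functions that are constant on each $J\cap\Omega$. On $J\cap\Omega$ we compare with the constant $u(y)$, and average over $y\in J$. This gives, for $u\in H^s_{\Omega,0}$,
\[
\|u-P_\delta u\|^2_{L^2(\Omega)}\le\sum_J\delta^{-n}\int_J\int_{J\cap\Omega}|u(x)-u(y)|^2\,dx\,dy\le C\delta^{2s}\|Du\|^2.
\]
Thus $T$ is the norm limit of the finite rank operators $P_\delta T$ as $\delta\to0$, and it is compact.

By the spectral theorem, $L^2_0$ has an orthonormal basis $\{e_i\}_{i\ge2}$ with $Te_i=\lambda_i^{-1}e_i$ and $0<\lambda_2\le\lambda_3\le\cdots$. Set $u_i:=\lambda_iSe_i$ for $i\ge2$, and $u_1:=1$, $\lambda_1:=0$. Each $u_i$ is a weak solution with data $(\lambda_iu_i,0)$, and the restrictions $1,e_2,e_3,\dots$ form an orthogonal basis of $L^2(\Omega)$.

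\smallskip
\emph{Step 2: the pointwise equations.} Write $u=u_i$ and $\lambda=\lambda_i$. By Lemma~\ref{ext}, $u$ satisfies \eqref{mean} a.e.\ outside $\overline\Omega$. After a change on a null set it does so everywhere there, which is the Neumann condition.

For $\varphi\in C^\infty_c(\Omega)$, the function $D\varphi$ vanishes outside $Q$. Summing by parts as in Lemma~\ref{parts}, we find
\begin{align*}
\lambda\int_\Omega u\varphi&=\iint_{\R^{2n}}u(x)\big(2\varphi(x)-\varphi(x+z)-\varphi(x-z)\big)K(z)\,dx\,dz\\
&=\int_{\R^n}u\,(-\Delta)^s\varphi.
\end{align*}
The double integral converges absolutely by Lemma~\ref{ext}, because the integral in $z$ of the absolute value of its integrand is at most $C|u(x)|/(1+|x|^{n+2s})$. So $(-\Delta)^su=\lambda u$ in $\Omega$ in the sense of distributions.

Take a ball $B$ with $\overline B\subset\Omega$, and $\eta\in C_c^\infty(\Omega)$ equal to $1$ near $\overline B$. In $B$ we have
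\[
\big((-\Delta)^s-\lambda\big)(\eta u)=2\int_{\R^n}(1-\eta(y))\,u(y)\,K(\cdot-y)\,dy,
\]
and the right-hand side is smooth there. Let $\zeta\in C^\infty_c(\R^n)$ equal $1$ near the origin. The Fourier multiplier $\zeta(\xi)|\xi|^{2s}$ maps $L^2(\R^n)$ into $C^\infty(\R^n)$, and $(1-\zeta(\xi))|\xi|^{2s}-\lambda$ is an elliptic symbol in $S^{2s}_{1,0}$. Hence $u$ has a smooth representative in each such $B$, and so in $\Omega$. Then $(-\Delta)^su$ is defined pointwise and continuous in $\Omega$, and the equation holds at every point.
\end{proof}

\section{Comparison with previous works}\label{S5}

In \cite{DRV}, Theorem~\ref{EX} is obtained by solving an auxiliary problem for $(-\Delta)^s+1$. The solution operator is shown to be self-adjoint, and to be compact by the embedding of $H^s(\Omega)$ in $L^2(\Omega)$. Its fixed points are then identified, and the Fredholm alternative is applied.

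The shortest later approach that we know applies the Lax--Milgram lemma to functions of zero mean. Versions of it are in \cite{FK,FVV,GH,FHV} and \cite[Lemma 2.4]{MY}; see also \cite{BB} for the equation with a zero order term. It has three inputs: the completeness of the energy space, a Poincar\'e inequality, and the continuity of $v\mapsto\int_{\CO}gv$.

For the data of Theorem~\ref{EX}, the last input is the delicate one. The elementary weighted $L^2$ trace inequalities of \cite{BB,FK} require $g$ to be square integrable up to $\partial\Omega$, and this may fail. For example, let $\Omega=(0,1)$, $s\ge3/4$ and $\psi(x)=x$ near $[0,1]$. Then $g(x)$ is comparable to $(x-1)^{1-2s}$ as $x\to1^+$. The trace inequality of \cite[Remark 1.3]{GH}, used in \cite{MY}, allows such singularities, but it rests on a Hardy type inequality. Alternatively, one can prove the Green formula for smooth test functions by truncating the kernel, as in \cite[Theorem B.8]{F}, and then extend it by a density theorem for the energy space, see \cite{FK}.

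With respect to this approach, the argument of Section~\ref{S3} makes the following savings:
\begin{itemize}
\item There is no coercivity to prove, and no passage to functions of zero mean or to a quotient space. The compatibility condition is used directly, through the identity \eqref{div}.
\item No trace inequality, density theorem or limit of truncated kernels is needed. Lemma~\ref{parts} applies at once to nonsmooth test functions.
\item The only Hilbert space is $L^2(\mu)$. The completeness of the energy space gives way to Lemma~\ref{closed}, where the limit function is just a slice of the limit flux.
\end{itemize}

Several ingredients have precedents. Solving a boundary value problem by projection onto gradients is the classical method of Zaremba and Weyl, see \cite{W}. Two-point fluxes belong to the nonlocal vector calculus of \cite{DGLZ}. The works closest to our point of view are \cite{DFLRY}, on nonlocal Helmholtz decompositions, and \cite{EB}, on the nonlocal Kelvin principle, whose well-posedness is derived there from an inf-sup condition. The identity \eqref{div} is dual to the known proof of the fractional Poincar\'e inequality from \eqref{low} and Jensen's inequality, see \cite[Section 2.2]{FK}. The device of freezing one variable, used in Lemma~\ref{closed}, comes from the proof of \cite[Proposition 3.1]{DRV}. Formula \eqref{green} is a version of \cite[Lemma 3.3]{DRV}, with $p=(-\Delta)^s\psi$ written by second differences as in \cite{DPV}. Truncation of test functions is standard, and is also used in \cite{MY}.

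As for Section~\ref{S4}, the critical weight in \eqref{growth} appears in \cite{BB,FK}, and the exterior equation is used to control solutions at infinity in \cite{DRV,BB}. Integrable data with no weak solution were already constructed in \cite{FK}. Proving compactness by piecewise constant approximation is classical.

Our contribution is to combine the explicit flux $D\psi+F_h$ with summation by parts at a fixed increment. This reduces the whole of Theorem~\ref{EX} to a single projection.

\end{document}
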